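\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\sD}{{\mathsf D}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}

\title[Fourier Coefficients at a Fixed Level]
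{Fourier Coefficients of Cusp Forms of a Fixed Level and Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a semisimple $\bbQ$--group $\cG$ whose group of real points is connected and has discrete series.
Mui\'c realized integrable discrete series by cusp forms with a prescribed non--zero Fourier coefficient, at a level which
depends on the representation. We show that the level can be fixed in advance. For $\cG$ quasi--split and almost
$\bbQ$--simple, all but finitely many generic discrete series with regular highest weight and the right central character,
integrable or not, have a globally generic cuspidal realization at any given level, including level one. For $Sp_{2n}$ the
regularity is not needed. For an arbitrary character of an arbitrary unipotent radical, we give a necessary and sufficient
condition, valid for large parameters in cones away from the walls.
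\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cG$ is a connected semisimple group over $\bbQ$ such that $G=\cG(\bbR)$ is connected, noncompact, and has
discrete series. We fix a maximal compact subgroup $K$, and write $\cZ$ and $Z$ for the centers of $\cG$ and $G$.
Let $P$ and $U$ be the groups of real points of a proper $\bbQ$--parabolic subgroup and of its unipotent radical.
Let $\Gamma\subset\cG(\bbQ)$ be an arithmetic subgroup, and $\chi$ a unitary character of $U$ trivial on
$\Gamma_U=\Gamma\cap U$. A discrete series $\pi$ has a \emph{$(\chi,U)$--generic realization for $\Gamma$} if its
$(\fg,K)$--module is generated by a cusp form $\phi$ on $\Gamma\backslash G$ for which
$$
\mathcal F_{(\chi,U)}(\phi)(x)=\int_{\Gamma_U\backslash U}\phi(ux)\overline{\chi(u)}\,du
$$
is not identically zero. An obvious necessary condition on the central character $\omega_\pi$ is that
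$\omega_\pi(z)\chi(u)=1$ whenever $z\in Z$, $u\in U$, and $zu\in\Gamma$. When this holds, we call $\pi$
\emph{compatible} with $(\Gamma,\chi)$.

Mui\'c (\cite{muic}, Introduction and Section 6) constructs such realizations for the Hecke congruence subgroups
$\Gamma_1(ln)$, $n\ge n_0(\pi)$. He assumes that $\pi$ is integrable and has a $K$--finite matrix coefficient $\varphi$ with
\begin{equation}\label{loc}
\mathcal F^{loc}_{(\chi,U)}(\varphi)(x)=\int_U\varphi(ux)\overline{\chi(u)}\,du\not\equiv 0 .
\end{equation}
His method recovers the theorem of Khare, Larsen, and Savin (\cite{kls}, Theorem 4.5) that a generic integrable discrete series of a
quasi--split group is a component of a globally generic cuspidal representation. Related results are in
\cite{sh}, \cite{moymuic}, \cite{zunar}. Integrability can be traded for isolation in the automorphic spectrum. This idea goes
back to \cite{bls}, and it is used in (\cite{sv}, Section 16.3), in the appendices of \cite{ilm} and \cite{gi} for
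classical groups, and in \cite{tak} for $G_2$. These arguments start from a given representation and then shrink a test
function at an auxiliary place, where control is lost. At a fixed level, the results that we know of concern particular groups,
for example holomorphic Siegel and Hilbert Poincar\'e series of large weight \cite{kst}, \cite{kumari}.
Our goal is to keep the level fixed for a general group.

Let $\pi_\lambda$ be the discrete series with Harish--Chandra parameter $\lambda$. We measure the distance from the noncompact
walls by the positive integer
$$
d(\lambda)=\min\{|\langle\lambda,\beta^\vee\rangle|;\ \ \beta \text{ a noncompact root}\}.
$$
By \cite{milicic}, $\pi_\lambda$ is integrable if and only if $|(\lambda|\beta)|>\frac14\sum_\alpha|(\alpha|\beta)|$ for all
noncompact $\beta$, the sum being over all roots. This implies $d(\lambda)\ge2$, and in type $E_8$ it means
$d(\lambda)\ge 30$. For a generic discrete series the simple roots defined by $\lambda$ are noncompact \cite{vogan}. So, in that case,
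$d(\lambda)\ge2$ says that the finite--dimensional module with infinitesimal character $\lambda$ has regular highest weight.

Suppose first that $\cG$ is quasi--split. Let $\cN$ be the unipotent radical of a Borel $\bbQ$--subgroup,
$N=\cN(\bbR)$, and $\eta$ a generic unitary character of $\cN(\bbQ)\backslash\cN(\bbA)$. Let $S$ be a finite,
possibly empty, set of primes, and $\bbA_f^S$ the finite adeles away from $S$. For $p\in S$, let $\sigma_p$ be an
irreducible $\eta_p$--generic supercuspidal representation of $\cG(\bbQ_p)$. For an open compact subgroup
$L\subset\cG(\bbA_f^S)$, the compatibility condition reads
\begin{equation}\label{comp}
\eta(n)=\omega_\pi(z)\prod_{p\in S}\omega_{\sigma_p}(z)\quad
\text{if } z\in\cZ(\bbQ),\ n\in\cN(\bbA_f^S),\ zn\in L .
\end{equation}

\begin{Thm}\label{thm-A}
Let $\cG$ be quasi--split and almost $\bbQ$--simple. Fix $\eta$, $S$, the $\sigma_p$, and an open compact subgroup
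$L_0\subset\cG(\bbA_f^S)$. There is a finite set $\mathcal E$ of discrete series with the following property.
Let $\pi=\pi_\lambda\notin\mathcal E$ be $(\eta_\infty,N)$--generic with $d(\lambda)\ge2$, and let $L\subset L_0$ be an open subgroup
satisfying (\ref{comp}). Then there is an irreducible globally $\eta$--generic cuspidal representation $\Pi$ of $\cG(\bbA)$ which has a
non--zero $L$--fixed vector and satisfies $\Pi_\infty\simeq\pi$ and $\Pi_p\simeq\sigma_p$ for $p\in S$.
\end{Thm}

For example, for the split groups $G_2$, $F_4$, and $E_8$, all but finitely many generic discrete series with regular highest weight
occur in globally generic cuspidal representations that are unramified at \emph{every} prime. A finite exceptional set cannot be
avoided, as $SL_2(\bbZ)$ shows. In the classical language we obtain the following.

\begin{Cor}\label{cor-A}
Let $\cG$ be as in Theorem \ref{thm-A}, $\Gamma$ a congruence subgroup, and $\chi$ a generic character of $N$ trivial on
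$\Gamma_N$. Let $\pi=\pi_\lambda$ range over the $(\chi,N)$--generic discrete series with $d(\lambda)\ge2$.
\begin{itemize}
\item[(i)] All but finitely many $\pi$ have a $(\chi,N)$--generic realization for every congruence subgroup
$\Gamma'\subset\Gamma$ such that $\pi$ is compatible with $(\Gamma',\chi)$.
\item[(ii)] For the groups $\Gamma_1(ln)$ of \cite{muic}, with $U=N$, a realization exists for all but finitely many compatible
pairs $(\pi,n)$. Moreover, $n_0$ can be chosen independently of $\pi$.
\end{itemize}
\end{Cor}

Next, let $\cG$, $U$, and $\chi$ be arbitrary. We regard $\lambda$ as an element of $i\fg^*$, write $\cO_\lambda=G\lambda$ for its
coadjoint orbit, and let $\res:i\fg^*\to i\fu^*$ be the restriction map.

\begin{Thm}\label{thm-B}
Fix $\Gamma$, $U$, $\chi$, and $\epsilon>0$. Consider the parameters $\lambda$ such that
$|\langle\lambda,\alpha^\vee\rangle|\ge\epsilon|\lambda|$ for all roots $\alpha$; if $\Gamma$ is neat, this is required only for
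noncompact $\alpha$. For all but finitely many of these $\lambda$, the following are equivalent:
\begin{itemize}
\item[(a)] $\pi_\lambda$ has a $(\chi,U)$--generic realization for $\Gamma$;
\item[(b)] $\pi_\lambda$ is compatible with $(\Gamma,\chi)$, and $d\chi\in\res(\cO_\lambda)$.
\end{itemize}
\end{Thm}

The set $\res(\cO_\lambda)$ depends only on the Weyl chamber of $\lambda$ (see Lemma \ref{orb-1}). So, the analytic hypothesis
(\ref{loc}) is replaced by one geometric condition for each chamber. This condition is the one suggested by the orbit method of
Kirillov and Duflo. For local Whittaker models it is known; see \cite{ak}.

One would like to drop the assumption $d(\lambda)\ge2$ in Theorem \ref{thm-A}. We are not able to do this for all groups. For split groups,
we show that a weak bound towards the Ramanujan conjecture at infinity is enough (see Proposition \ref{wall}). This gives the following
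unconditional result.

\begin{Thm}\label{thm-C}
Let $\cG=Sp_{2n}$, and fix $\eta$, $S$, the $\sigma_p$, and $L$. Then the conclusion of Theorem \ref{thm-A} holds for all but finitely many
$(\eta_\infty,N)$--generic discrete series satisfying (\ref{comp}), with no condition on $d(\lambda)$.
\end{Thm}

Sections \ref{gap}--\ref{orb} are local. In Section \ref{gap}, we use Parthasarathy's Dirac operator \cite{par} to obtain a gap for the
Casimir operator which is uniform in $\lambda$. This is a quantitative form, for discrete series, of Vogan's isolation theorem
\cite{vogan-iso}. It lets us work with compactly supported approximate eigenfunctions instead of matrix coefficients.
In Section \ref{whit}, we show that a Whittaker function can be cut off to such a function, with support that moves into the cusp as
$\lambda\to\infty$ in any direction. The cutting is the IMS localization of \cite{cfks}. In Section \ref{orb}, we
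treat general $(\chi,U)$ using vectors localized on $\cO_\lambda$, in the spirit of Nelson and Venkatesh \cite{nv}.

Sections \ref{paf}--\ref{app} are global. There we compute the norms of the Poincar\'e series of these functions, and prove
Theorem \ref{thm-A}, Corollary \ref{cor-A}, and Theorem \ref{thm-B}. The appendix (Section \ref{appendix}) deals with
$d(\lambda)=1$. Our proofs use compactness, and we give no bounds for the exceptional sets.

\section{On a Spectral Gap for Discrete Series}\label{gap}

Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, $H\subset K$ a compact Cartan subgroup, and $\Phi=\Phi_c\cup\Phi_n$ the
compact and noncompact roots. Lengths and the inner product $(\ |\ )$ come from the Killing form. A parameter $\lambda\in i\fh^*$ determines positive roots
$\Phi^+$ and half--sums $\rho=\rho_c+\rho_n$. We write $E_\mu$ for the irreducible $\fk$--module of highest weight $\mu$. The lowest
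$K$--type of $\pi_\lambda$ is $E_\Lambda$, where $\Lambda=\lambda+\rho_n-\rho_c$, and it occurs once. Let $\Omega$, $\Omega_K$, $\Omega_H$
be the Casimir operators of $G$, $K$, $H$. The operator
$$
\Delta=|\lambda|^2-|\rho|^2-\Omega
$$
annihilates $\pi_\lambda$. For a unitary representation $\cH$ of $G$, let $\cH_\lambda$ be the space of $K$--highest weight vectors of
weight $\Lambda$. For $f\in\cH_\lambda$, let $f^\pi$ be its projection to the $\pi_\lambda$--isotypic subspace. For smooth $f\in \cH_\lambda$, put
$q_\lambda(f)=\langle\Delta f,f\rangle$.

Let $\bbS$ be the spin module of $\fp$, with Clifford multiplication $c$, and let $Y_i$ be an orthonormal basis of $\fp$. The operator
$D=\sum Y_i\otimes c(Y_i)$ on $\cH^\infty\otimes\bbS$ is symmetric and commutes with $\fk$. By \cite{par},
\begin{equation}\label{gap-1}
\|D\psi\|^2=\langle(|\mu+\rho_c|^2-|\rho|^2-\Omega)\psi,\psi\rangle\quad\text{for $\psi$ of type $E_\mu$}.
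\end{equation}
The module $\bbS$ is self--dual. Its weights are $\rho_n$ minus sums of positive roots, and it has a submodule of lowest weight $-\rho_n$.
Hence, by \cite{prv}, $E_\mu\otimes\bbS$ contains the irreducible module with extreme weight $\mu-\rho_n$.

In particular, we may fix a unit vector $\zeta\in E_\Lambda\otimes\bbS$ of type $E_{\lambda-\rho_c}$. Each $f\in\cH_\lambda$ is the image of a fixed
unit highest weight vector under a unique $K$--map $\iota_f:E_\Lambda\to\cH$. Put $f^\sharp=(\iota_f\otimes1)\zeta$ and
$\sD f=Df^\sharp$. Then $\|f^\sharp\|=\|f\|$, and
\begin{equation}\label{gap-2}
q_\lambda(f)=\|\sD f\|^2\ge0 .
\end{equation}
On spaces of functions, $f\mapsto f^\sharp$ commutes with left translations and with multiplication by right $K$--invariant functions.
Let $W\in L^2(U\backslash G,\chi)_\lambda$ satisfy $W=W^\pi$, and let $\kappa\in C_c^\infty(U\backslash G/K)$ be real. Then $\sD W=0$ and
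$\sD(\kappa W)=\sum (Y_i\kappa)c(Y_i)W^\sharp$. Therefore,
\begin{equation}\label{gap-3}
q_\lambda(\kappa W)=\big\|\,|\nabla\kappa|\,W\big\|^2 .
\end{equation}
The same holds in $L^2(G)$.

We need one more formula. For $\beta\in\Phi_n$, choose root vectors $X_\beta$ of length one with $\overline{X}_\beta=X_{-\beta}$. From
$\Omega-\Omega_K=\sum_{\beta\in\Phi_n^+}(2X_\beta X_{-\beta}-[X_\beta,X_{-\beta}])$ we get, for any smooth $f$ of weight $\Lambda$,
\begin{equation}\label{gap-4}
2\sum_{\beta\in\Phi_n^+}\|X_{-\beta}f\|^2=\langle(\Omega_K-\Omega-2(\Lambda|\rho_n))f,f\rangle .
\end{equation}
If $f\in\cH_\lambda$, the right--hand side equals $q_\lambda(f)+4(\rho_c|\rho_n)\|f\|^2$.

\begin{Lem}\label{gap-5}
There is $c_0>0$, depending only on $G$, with the following property. Let $\sigma\not\simeq\pi_\lambda$ be an irreducible unitary
representation containing $E_\Lambda$. Assume that $d(\lambda)\ge2$ or that $\sigma$ is tempered. Then $\Delta$ acts on $\sigma$ by a scalar
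$\Delta_\sigma\ge c_0\,d(\lambda)$.
\end{Lem}

\begin{proof}
By (\ref{gap-2}), $\Delta_\sigma\ge0$. If $\Delta_\sigma=0$, then $E_{\lambda-\rho_c}$ lies in the kernel of $D$, so $\sigma$ has
infinitesimal character $\lambda$ \cite{hp}. But an irreducible unitary representation with this infinitesimal character which contains
$E_\Lambda$ is $\pi_\lambda$ (\cite{vz}, Proposition 6.1). Thus, $\Delta_\sigma>0$. This step uses neither of the two assumptions.

Assume that $d(\lambda)\ge2$, and take $0\ne f\in\sigma_\lambda$. Then $\sD f$ is a non--zero vector of type $E_{\lambda-\rho_c}$ in
$(\fp_\bbC\,\iota_f(E_\Lambda))\otimes\bbS$. So $\sigma$ contains some $E_{\Lambda-\beta}$, $\beta\in\Phi_n$, with
$E_{\lambda-\rho_c}\subset E_{\Lambda-\beta}\otimes\bbS$. Equivalently, $E_{\Lambda-\beta}\subset E_{\lambda-\rho_c}\otimes\bbS$. Hence
$\rho_n-\beta$ is a weight of $\bbS$, and $\beta$ is positive. It follows that $\sigma\otimes\bbS$ contains the module with extreme weight
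$\lambda-\rho_c-\beta$.

We claim that its highest weight is $\lambda-\rho_c-\beta'$ for some $\beta'\in\Phi_n^+$. Suppose that $\gamma$ is a simple root of $\Phi_c^+$ with
$$
k=-\langle\lambda-\rho_c-\beta,\gamma^\vee\rangle=\langle\beta,\gamma^\vee\rangle-\langle\lambda,\gamma^\vee\rangle+1>0 .
$$
If $\gamma$ were not simple in $\Phi^+$, its support would contain a noncompact simple root. Then
$$
3\ge\langle\beta,\gamma^\vee\rangle\ge\langle\lambda,\gamma^\vee\rangle\ge\operatorname{ht}(\gamma^\vee)+1\ge3 .
$$
So $\gamma^\vee$ would be a long root of height two in a system of type $G_2$, and there is no such root. Thus, $\gamma$ is simple in $\Phi^+$. Since
$k\le\langle\beta,\gamma^\vee\rangle$, we have $\beta-k\gamma\in\Phi_n^+$. The reflection in $\gamma$ takes $\lambda-\rho_c-\beta$ to
$\lambda-\rho_c-(\beta-k\gamma)$. The claim follows by induction on the height of $\beta$.

Now, (\ref{gap-1}) with $\mu=\lambda-\rho_c-\beta'$ gives
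$$
\Delta_\sigma\ge|\lambda|^2-|\lambda-\beta'|^2=|\beta'|^2(\langle\lambda,\beta'^\vee\rangle-1)\ge\tfrac12|\beta'|^2d(\lambda).
$$

Finally, let $d(\lambda)=1$ and let $\sigma$ be tempered. Then $\sigma\subset\Ind_Q^G(\delta\otimes e^{i\nu})$, with $\delta$ in the discrete series of $M_Q$
and $\nu$ real. So $\Delta_\sigma=|\lambda|^2-|\lambda_\delta|^2+|\nu|^2$, where $\lambda_\delta$ is the parameter of $\delta$. The representation
$\Ind_Q^G(\delta\otimes1)$ contains $E_\Lambda$, and it does not contain $\pi_\lambda$. By the first paragraph, $|\lambda|^2-|\lambda_\delta|^2>0$. This number
is rational, with a denominator bounded in terms of $G$.
\end{proof}

Decomposing $\cH$ into a direct integral, we obtain the form in which the lemma is used.

\begin{Cor}\label{gap-6}
Assume that $d(\lambda)\ge2$ or that $\cH$ is tempered. Then
$c_0\,d(\lambda)\,\|f-f^\pi\|^2\le q_\lambda(f)$ for all smooth $f\in\cH_\lambda$.
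\end{Cor}

\section{On the Localization of Whittaker Functions}\label{whit}

In this section $\cG$ is quasi--split, with Borel subgroup $\mathcal T\cN$. After conjugating $K$, we have $\mathcal T(\bbR)=MA$, where $M\subset K$ is
Abelian and $G=NAK$ is an Iwasawa decomposition. Let $\Sigma$ be the set of simple roots of $\mathcal T$ over $\bbC$, with root vectors
$e_\alpha$. We fix a unitary character $\chi$ of $N$ which is generic, that is, $d\chi(e_\alpha)\ne0$ for all $\alpha\in\Sigma$. A discrete
series is \emph{$(\chi,N)$--generic} if its smooth vectors carry a non--zero continuous $(N,\chi)$--equivariant functional.
Such a discrete series embeds in $L^2(N\backslash G,\chi)$ (\cite{W2}, Chapter 15; compare \cite{kls}, Proposition 4.2).

We begin by comparing different characters. For any unitary character $\chi'$ of $N$, restriction identifies $L^2(N\backslash G,\chi')$
with one and the same space of functions on $A\times K$. The action of $K$ does not depend on $\chi'$, but $\sD$ does, and we denote it by $\sD_{\chi'}$.
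The Iwasawa decomposition of $\Ad(k)Y_i$ gives
\begin{equation}\label{whit-1}
\sD_{\chi'}f(a,k)=\sD_1f(a,k)+\sum_{\alpha\in\Sigma}d\chi'(e_\alpha)\,a^\alpha B_\alpha(k)f^\sharp(a,k).
\end{equation}
Here $B_\alpha(k)=\sum_i b_{\alpha,i}(k)c(Y_i)$, where $b_{\alpha,i}(k)$ is the coefficient of $e_\alpha$ in the $\mathfrak n$--component of $\Ad(k)Y_i$.
The functions $B_\alpha$ do not depend on $\lambda$, and $B_\alpha(mk)=m^\alpha B_\alpha(k)$ for $m\in M$.

Let $\mathcal X$ be the character lattice of the torus $M^\circ$, and $\alpha_M\in\mathcal X$ the restriction of $\alpha$. A right $K$--finite function $f$ is a finite sum
$\sum_{\nu\in\mathcal X}f_\nu$, where $f_\nu(a,mk)=m^\nu f_\nu(a,k)$. We call $\nu$ the $M$--weight of $f_\nu$. The operator $\sD_1$ preserves $M$--weights,
and the $\alpha$--th term of (\ref{whit-1}) shifts them by $\alpha_M$.

\begin{Lem}\label{whit-2}
Let $f\in C_c^\infty(A\times K)$ be a highest weight vector of weight $\Lambda$.
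\begin{itemize}
\item[(i)] If $\chi'$ is not generic, then $\|\sD_{\chi'}f\|^2\ge c_0\|f\|^2$.
\item[(ii)] $\|\sD_1f_\nu\|^2\ge(|\lambda|^2-|\nu|^2)\|f_\nu\|^2\ge0$ for all $\nu\in\mathcal X$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The representation $L^2(N\backslash G,\chi')$ is tempered, because $N$ is amenable. The character $\chi'$ is trivial on the unipotent radical of a proper standard
parabolic subgroup $Q=M_QA_QN_Q$. So, this representation has the form $\Ind_Q^G(\tau\otimes L^2(A_Q))$. Because of the factor $L^2(A_Q)$, the operator
$\Omega$ has no eigenvectors in it. Hence $f^\pi=0$, and Corollary \ref{gap-6} applies.

(ii) The part of $L^2(N\backslash G)$ of $M$--weight $\nu$ is a direct integral of unitary principal series with parameters $(\nu,i\nu')$,
$\nu'\in\mathfrak a^*$. On them, $\Delta=|\lambda|^2-|\nu|^2+|\nu'|^2$. This proves the first inequality. If $f_\nu\neq0$, then one of these principal
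series with $\nu'=0$ contains $E_\Lambda$, and (\ref{gap-2}) proves the second.
\end{proof}

\begin{Prop}\label{whit-3}
Let $0<\epsilon<c_0/4$. There are a compact set $C\subset A$ and $b>0$ with the following property. To each $(\chi,N)$--generic discrete series
$\pi_\lambda$ one can attach $a_\lambda\in A$ and a smooth unit vector $f\in L^2(N\backslash G,\chi)_\lambda$ such that
\begin{itemize}
\item[(i)] $f$ is supported in $Na_\lambda CK$, and $q_\lambda(f)\le\epsilon$;
\item[(ii)] $a_\lambda^\alpha\ge b$ for all $\alpha\in\Sigma$;
\item[(iii)] $\max_{\alpha\in\Sigma}a_\lambda^\alpha\to\infty$ as $|\lambda|\to\infty$.
\end{itemize}
\end{Prop}

\begin{proof}
Choose a real $\kappa\in C_c^\infty(A)$ with $\int\kappa^2=1$ and $\int|\nabla\kappa|^2\le\epsilon$, and let $C$ be its support. For $y\in A$, put
$\kappa_y(nak)=\kappa(y^{-1}a)$. Let $W=W^\pi\in L^2(N\backslash G,\chi)_\lambda$ be a unit vector. By (\ref{gap-3}),
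$$
\int_Aq_\lambda(\kappa_yW)\,dy\le\epsilon=\epsilon\int_A\|\kappa_yW\|^2dy .
$$
So, for some $y=a_\lambda$, a multiple $f$ of $\kappa_yW$ satisfies (i).

Let $\alpha\in\Sigma$. Define $\chi'$ by making $d\chi$ zero on $e_\alpha$ and on its complex conjugate. By Lemma \ref{whit-2} (i) and (\ref{whit-1}),
$$
\sqrt{c_0}\le\|\sD_{\chi'}f\|\le\sqrt\epsilon+O(a_\lambda^\alpha),
$$
with a constant independent of $\lambda$. This proves (ii).

Suppose that (iii) fails. Then there is a sequence $|\lambda|\to\infty$ along which the functions $f$ are supported in a fixed compact subset of $A\times K$.
On that set, the coefficients in (\ref{whit-1}) are bounded.

First, we localize the $M$--weights. Given $\delta>0$, choose a finitely supported $\theta:\mathcal X\to\bbR$ with $\sum\theta(\nu)^2=1$ and
$\sum_\nu|\theta(\nu+\alpha_M)-\theta(\nu)|^2\le\delta^2$ for all $\alpha\in\Sigma$. For $y\in\mathcal X$, let $\Theta_y$ multiply the component of $M$--weight $\nu$ by
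$\theta(\nu-y)$. Then $\sum_y\Theta_y^2=1$, and (\ref{whit-1}) gives
$\sum_y\|\sD_\chi\Theta_yf-\Theta_y\sD_\chi f\|^2=O(\delta^2)$. Hence,
$$
\sum_y\|\sD_\chi\Theta_yf\|^2\le(\sqrt\epsilon+O(\delta))^2\sum_y\|\Theta_yf\|^2 .
$$
We fix a small $\delta$, and replace $f$ by a suitable normalized $\Theta_yf$. Now $\|\sD_\chi f\|\le2\sqrt\epsilon$, and the $M$--weights of $f$ form a set of bounded diameter.

Let $\nu_\lambda$ be an $M$--weight for which $\|f_\nu\|$ is largest. This largest norm is bounded below. Since $\|\sD_1f\|=O(1)$, Lemma \ref{whit-2} (ii) shows that
\begin{equation}\label{whit-4}
0\le(|\lambda|^2-|\nu|^2)\|f_\nu\|^2\le O(1)\quad\text{for all }\nu .
\end{equation}
In particular, $|\lambda|^2-|\nu_\lambda|^2=O(1)$, and $|\nu_\lambda|\to\infty$. (For split $G$, this is already a contradiction.)

After passing to a subsequence, we may assume that for each $x\in\mathcal X$ the numbers $|(\nu_\lambda|x)|$ either are bounded or tend to infinity. The $x$ of the
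first kind form a subgroup $\mathcal X_0$. The $\alpha_M$ span $\mathcal X\otimes\bbR$, so some $\alpha_M$ is not in $\mathcal X_0$.
Write $f=f'+f''$, where $f'$ collects the $M$--weights in $\nu_\lambda+\mathcal X_0$. For $x\notin\mathcal X_0$, the absolute value of $|\lambda|^2-|\nu_\lambda+x|^2$
tends to infinity. Thus, $\|f''\|\to0$ by (\ref{whit-4}).

Define $\chi'$ by making $d\chi$ zero on those $e_\alpha$ with $\alpha_M\notin\mathcal X_0$. Complex conjugation changes the sign of $\alpha_M$, so
$\chi'$ is a unitary character of $N$. It is not generic. The part of $\sD_\chi f$ with $M$--weights in $\nu_\lambda+\mathcal X_0$ is
$\sD_{\chi'}f'+O(\|f''\|)$. Lemma \ref{whit-2} (i) now gives $\sqrt{c_0}\le2\sqrt\epsilon+o(1)$, which is a contradiction.
\end{proof}

\section{On Matrix Coefficients and Coadjoint Orbits}\label{orb}

In this section $U$ and $\chi$ are arbitrary. Let $\fg=\bigoplus\fg_i$ be a grading defined over $\bbQ$ such that $Lie(P)=\bigoplus_{i\ge0}\fg_i$ and $\fg_1$
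generates $\fu=\bigoplus_{i>0}\fg_i$. Let $a_t\in G$, $t>0$, be the one--parameter group which acts on $\fg_i$ by $t^i$, and let $G_0$ be its centralizer. Then
$P=UG_0$ and $G=PK$, and $d\chi$ vanishes on $\fg_i$ for $i\ge2$. We use a $K$--invariant Euclidean norm on $\fg$.

The definition of $d(\mu)$ makes sense for all $\mu\in i\fh^*$. If $d(\mu)>0$, the stabilizer of $\mu$ in $G$ is contained in $K$.

\begin{Lem}\label{orb-1}
If $d(\mu)>0$, then $g\mapsto\res(g\mu)$ is a submersion. The set $\res(\cO_\mu)$ depends only on the connected component of $\{d>0\}$ which contains $\mu$.
\end{Lem}

\begin{proof}
The annihilator of the image of the differential at $g$ is the intersection of $\fu$ with the Lie algebra of the stabilizer of $g\mu$. That stabilizer is compact,
so the intersection is zero. By compactness of $K$, there are a neighborhood $\mathcal V$ of $\mu$ and $\delta>0$ such that
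\begin{equation}\label{orb-2}
\res(\cO_{\mu'})\text{ contains the $\delta$--neighborhood of }\res(K\mu'),\quad\mu'\in\mathcal V .
\end{equation}
If $\mu',\mu''\in\mathcal V$ are at distance less than $\delta$, then $\res(\cO_{\mu''})=P\cdot\res(K\mu'')\subset\res(\cO_{\mu'})$.
By symmetry, the two sets are equal.
\end{proof}

We say that a sequence of parameters $\lambda$, all with the same $\Phi^+$, has \emph{direction} $\mu$ if
$$
t=|\lambda|\to\infty,\qquad\lambda/t\to\mu,\qquad d(\mu)>0 .
$$
We fix such a sequence. Let $v$ be a unit highest weight vector of $E_\Lambda\subset\pi=\pi_\lambda$. Put $\varphi(x)=\langle\pi(x)v,v\rangle$, and
$\widetilde X=d\pi(X)-\lambda(X)$ for $X\in\fg_\bbC$. The notation $O(t^{-\infty})$ means $O(t^{-m})$ for every $m$.

\begin{Lem}\label{orb-3}
For every $m$, the following hold uniformly for $X_i\in\fg_\bbC$, $x\in G$, and $X\in\fg$ in compact sets:
\begin{itemize}
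\item[(i)] $\|\widetilde X_1\cdots\widetilde X_mv\|=O(t^{m/2})$;
\item[(ii)] $\varphi(x)=O\big((1+t^{-1/2}|x\lambda-\lambda|)^{-m}\big)$;
\item[(iii)] $e^{-\lambda(X)/\sqrt t}\varphi(\exp(X/\sqrt t))\to e^{R(X)}$, where $R$ is a real quadratic form.
\end{itemize}
\end{Lem}

\begin{proof}
(i) A vector $w=\widetilde X_k\cdots\widetilde X_mv$ involves only $K$--types of highest weight $\Lambda+O(1)$ and $H$--weights $\Lambda+O(1)$. On these, each of
$\Omega$, $\Omega_K$, $\Omega_H$ has eigenvalues $t^2+O(t)$. The sums of $\|Yw\|^2$ over orthonormal bases of $\fp$ and of $\fk\cap\fh^\perp$ are
$\langle(\Omega_K-\Omega)w,w\rangle$ and $\langle(\Omega_K-\Omega_H)w,w\rangle$. Both are $O(t)\|w\|^2$. Also, $\|\widetilde Yw\|=O(1)\|w\|$ for $Y\in\fh$.
Now (i) follows by induction.

(ii) Choose a unit vector $Y\in\fg$ with $|(x\lambda-\lambda)(Y)|=|x\lambda-\lambda|$, and put $Y'=\Ad(x^{-1})Y$. The skew--symmetric operators
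$T_1=\widetilde Y$ and $T_2=\pi(x)\widetilde{Y'}\pi(x)^{-1}$ differ by the scalar $(x\lambda-\lambda)(Y)$. The binomial expansion of
$\langle(T_1-T_2)^m\pi(x)v,v\rangle$ and (i) give $|x\lambda-\lambda|^m|\varphi(x)|=O(t^{m/2})$.

(iii) Write $X=X_0+X'+X''$, where $X_0\in\fh$, $X'$ lies in the sum of the root spaces for $\Phi_c^+\cup(-\Phi_n^+)$, and $X''=\overline{X'}$. We have
$\|\widetilde X_0v\|=O(1)$. By (\ref{gap-4}), $\|X'v\|=O(1)$. For $0\le s\le1$, put
$$
w_s=e^{-s\lambda(X)/\sqrt t}\pi(\exp(sX/\sqrt t))v,\qquad r(s)=\langle w_s,v\rangle .
$$
Then $r'(s)=t^{-1/2}\langle Yw_s,v\rangle+O(t^{-1/2})$, where
$$
Y=\Ad(\exp(sX/\sqrt t))X''=X''+st^{-1/2}[X,X'']+O(t^{-1}).
$$
Now, $\langle X''w_s,v\rangle=-\langle w_s,X'v\rangle=O(1)$. By (i), $\langle Y'w_s,v\rangle=\lambda(Y')r(s)+O(\sqrt t\,|Y'|)$ for any $Y'\in\fg_\bbC$. Since
$\lambda([X,X''])=\lambda([X',X''])$, we obtain
$$
r'(s)=s\,\mu([X',X''])\,r(s)+o(1),\qquad r(0)=1 .
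$$
This proves (iii) with $R(X)=\frac12\mu([X',X''])$, which is real because $[X',X'']\in i\fg$.
\end{proof}

\begin{Lem}\label{orb-4}
Let $\xi\in\cO_\mu$ satisfy $\res(\xi)=d\chi$. There are a compact set $C\subset G$ and, for large $t$, smooth unit vectors
$f\in L^2(U\backslash G,\chi)_\lambda$ supported in $Ua_tC$, such that
\begin{itemize}
\item[(i)] $q_\lambda(f)\to0$;
\item[(ii)] $\int_{U\backslash G}f(lx)\overline{f(x)}\,dx\to0$ whenever $l\in G_0$ fixes $\chi$ and no element of $Ul$ fixes $\xi$.
\end{itemize}
\end{Lem}

\begin{proof}
Fix a real bi--$K$--invariant $\kappa\in C_c^\infty(G)$ which is $1$ near $K$. Put $h_0=\varphi/\|\varphi\|$ and $h=\kappa h_0\in L^2(G)_\lambda$. The formal degree
$\|\varphi\|^{-2}$ is bounded below, and it grows at most polynomially in $t$. On the support of $\nabla\kappa$ we have $|x\lambda-\lambda|\gg t$. So (\ref{gap-3}) and
Lemma \ref{orb-3} (ii) give $\|\sD h\|=O(t^{-\infty})$. By Corollary \ref{gap-6}, $\|h-h^\pi\|=O(t^{-\infty})$.

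The functions $h$ and $h_0$ transform in the same way under $K\times K$, and $E_\Lambda$ occurs once in $\pi$. Hence $h^\pi=bh_0$ for a scalar $b$. On a ball around $1$ of radius
$\asymp1/t$, we have $h=h_0$ and $|\varphi|\ge1/2$. Thus $b=1+O(t^{-\infty})$, and $\|h-h_0\|=O(t^{-\infty})$. The functions
$$
\phi_1(y)=\int_Gh(yx)\overline{h(x)}\,dx,\qquad\phi_2(y)=\int_G\langle\sD h(yx),\sD h(x)\rangle\,dx
$$
are supported in a fixed compact set. We have $\phi_2=O(t^{-\infty})$ and, by Schur orthogonality, $\phi_1=\varphi+O(t^{-\infty})$.

Write $\xi=g\mu$. By Lemma \ref{orb-1} and the implicit function theorem, there are $g_\lambda\to g$ with $\res(g_\lambda\lambda)=t\,d\chi$. Put
$$
f_1(x)=\int_Uh(g_\lambda^{-1}a_t^{-1}ux)\overline{\chi(u)}\,du .
$$
Let $J$ be the determinant of $\Ad(a_t)$ on $\fu$. For $l\in G_0$ fixing $\chi$, unfolding gives
$$
\int_{U\backslash G}f_1(lx)\overline{f_1(x)}\,dx=J\,I_1(l),\qquad q_\lambda(f_1)=J\,I_2(1),
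$$
where
$$
I_k(l)=\int_U\phi_k(g_\lambda^{-1}ulg_\lambda)\,e^{-t\,d\chi(\log u)}\,du .
$$
Here $u$ ranges over a compact set independent of $\lambda$. Hence $I_2(1)=O(t^{-\infty})$. If no element of $Ul$ fixes $\xi$, then $I_1(l)=O(t^{-\infty})$ by Lemma
\ref{orb-3} (ii).

In $I_1(1)$, we replace $\phi_1$ by $\varphi$ on this compact set, and substitute $u=\exp(X/\sqrt t)$. Note that $t\,d\chi(X)=\lambda(\Ad(g_\lambda^{-1})X)$. The map $u\mapsto u\xi$ is an injective
immersion, so $|ug_\lambda\lambda-g_\lambda\lambda|\gg t|\log u|$ on compact sets. By Lemma \ref{orb-3} (ii), the integrand is $O((1+|X|)^{-m})$ for all $m$. By
Lemma \ref{orb-3} (iii) and dominated convergence,
$$
t^{\dim U/2}I_1(1)\longrightarrow\int_\fu e^{R(\Ad(g^{-1})X)}\,dX>0 .
$$
Thus, $f=f_1/\|f_1\|$ has the required properties.
\end{proof}

\begin{Prop}\label{orb-5}
There is a constant $C_G$, depending only on $G$, such that for $d(\lambda)\ge C_G$ the representation $\pi_\lambda$ embeds in
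$\cH=L^2(U\backslash G,\chi)$ if and only if $d\chi\in\res(\cO_\lambda)$.
\end{Prop}

\begin{proof}
First, we prove the equivalence far enough along any sequence with a direction $\mu$. If $d\chi\in\res(\cO_\lambda)=\res(\cO_\mu)$, then $\pi_\lambda$ embeds by Lemma
\ref{orb-4} (i) and Corollary \ref{gap-6}. Conversely, let $W\in\cH$ be the image of $v$ under an isometric embedding. For $s\in P$, $k\in K$, and $X\in\fu$,
the derivative of $W$ at $sk$ along $\Ad(k^{-1})X$ is $(s^{-1}d\chi)(X)W(sk)$. So, for an orthonormal basis $X_i$ of $\fg$,
$$
|s^{-1}d\chi-\res(k\lambda)|^2\,|W(sk)|^2\le\sum_i|\widetilde X_iW(sk)|^2 .
$$
By Lemma \ref{orb-3} (i), the integral of the right--hand side over $U\backslash G$ is $O(t)$. Hence $|s^{-1}d\chi-\res(k\lambda)|=O(\sqrt t)$ for some $s$ and $k$. By (\ref{orb-2}),
applied to $\mu'=\lambda/t$, the element $s^{-1}d\chi$ lies in $\res(\cO_\lambda)$ for large $t$. Then so does $d\chi$.

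For any $\lambda$, the sequence $\lambda+2j\rho$ has a direction. In view of Lemma \ref{orb-1}, it remains to show that, for $d(\lambda)\ge C_G$, the representation $\pi_\lambda$ embeds if and only if
$\pi_{\lambda'}$ does, where $\lambda'=\lambda+2\rho$. Choose an Iwasawa decomposition $G=NAK$ with $U\subset N$. Let $w$ be a unit highest weight vector of $E_{2\rho}$, and
$w_i$ an orthonormal basis of $E_{2\rho}$. The functions $m_i(nak)=\langle kw,w_i\rangle$ satisfy $\sum|m_i|^2=1$. Their derivatives of each order are bounded in terms of $G$.

If $W=W^\pi\in\cH_\lambda$ is a unit vector, then $m_iW\in\cH_{\lambda'}$ and $\sum\|m_iW\|^2=1$. Applying (\ref{gap-4}) to $W$ and then to $m_iW$, we get
$q_{\lambda'}(m_iW)=O(1)$. For $d(\lambda)$ large, Corollary \ref{gap-6} shows that $\pi_{\lambda'}$ embeds.

Conversely, let $W'\in\cH_{\lambda'}$ be a unit vector generating $\pi_{\lambda'}$. The function $\overline m_iW'$ has weight $\Lambda$, and for it the left--hand side of (\ref{gap-4})
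is $O(1)$. The right--hand side shows that this non--negative quantity is additive over $K$--isotypic components. So the $E_\Lambda$--component $f_i\in\cH_\lambda$ of $\overline m_iW'$ has
$q_\lambda(f_i)=O(1)$. The tuple $(\overline m_iW')_i$ is the image of $v'\otimes\overline w$ under an isometric $K$--map defined on
$E_{\Lambda+2\rho}\otimes\overline{E}_{2\rho}$, where $v'$ is a unit highest weight vector. The Cartan embedding $E_{\Lambda+2\rho}\subset E_\Lambda\otimes E_{2\rho}$ defines a contraction
$T:E_{\Lambda+2\rho}\otimes\overline{E}_{2\rho}\to E_\Lambda$ with $TT^*=\dim E_{\Lambda+2\rho}/\dim E_\Lambda$ and $\|T(v'\otimes\overline w)\|=1$. Therefore,
$$
\sum_i\|f_i\|^2=\dim E_\Lambda/\dim E_{\Lambda+2\rho}.
$$
By Weyl's formula, this is bounded below. For $d(\lambda)$ large, Corollary \ref{gap-6} shows that $\pi_\lambda$ embeds.
\end{proof}

We end the section by relating these embeddings to the hypothesis of \cite{muic}.

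\begin{Lem}\label{orb-6}
If a discrete series $\pi$ has a $K$--finite matrix coefficient satisfying (\ref{loc}), then $\pi$ embeds in $L^2(U\backslash G,\chi)$.
\end{Lem}

\begin{proof}
Every $K$--finite matrix coefficient $\varphi$ of $\pi$ is $O(\Xi(x)(1+\log\|x\|)^{-m})$ for all $m$, where $\Xi$ is Harish--Chandra's spherical function.
The class of functions with these bounds is closed under convolution, and its members are integrable on $U$ (\cite{W1}, Chapter 7). Hence,
$$
\int_{U\backslash G}|\mathcal F^{loc}_{(\chi,U)}(\varphi)(x)|^2dx\le\int_U\int_G|\varphi(ux)\varphi(x)|\,dx\,du<\infty .
$$
So, for a suitable $w'$, the map $w\mapsto\mathcal F^{loc}_{(\chi,U)}(\langle\pi(\cdot)w,w'\rangle)$ is a non--zero $(\fg,K)$--map into the smooth vectors of
$L^2(U\backslash G,\chi)$.
\end{proof}

\section{Preliminaries on Cuspidal Projections of Poincar\'e Series}\label{paf}

We give $\Gamma_U\backslash U$ volume one. For $f\in C_c^\infty(U\backslash G,\chi)$, the series
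$$
P_\Gamma(f)(x)=\sum_{\gamma\in\Gamma_U\backslash\Gamma}f(\gamma x)
$$
is locally finite, and it has compact support in $\Gamma\backslash G$. The map $P_\Gamma$ commutes with right translations, and hence with $\Delta$ and $\sD$.
We use Wallach's theorem \cite{W0} that a square--integrable automorphic form which generates a tempered representation of $G$ is cuspidal.

\begin{Lem}\label{paf-1}
Let $d(\lambda)\ge2$, and let $f\in C_c^\infty(U\backslash G,\chi)$ be a highest weight vector of weight $\Lambda$. If
$q_\lambda(P_\Gamma(f))<c_0\|P_\Gamma(f)\|^2$, then $\pi_\lambda$ has a $(\chi,U)$--generic realization for $\Gamma$.
\end{Lem}

\begin{proof}
By Corollary \ref{gap-6}, $\phi=P_\Gamma(f)^\pi$ is not zero. It generates a copy of $\pi_\lambda$, so it is a cusp form. Unfolding gives
$$
0\ne\|\phi\|^2=\langle P_\Gamma(f),\phi\rangle=\int_{U\backslash G}f(x)\overline{\mathcal F_{(\chi,U)}(\phi)(x)}\,dx .\qedhere
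$$
\end{proof}

The next lemma treats a single representation at a high level. It is the argument of \cite{bls} and (\cite{sv}, Section 16.3), combined with isolation.
Together with Lemma \ref{orb-6}, it contains the theorem of \cite{muic} on $\Gamma_1(ln)$ quoted in the introduction. In fact, the proof of that theorem shows that
these groups satisfy the hypothesis below.

\begin{Lem}\label{paf-2}
Let $\Gamma_n$ be arithmetic subgroups with $\Gamma_n\cap U=\Gamma_U$ for all $n$. Assume that $\Gamma_n\cap C\subset U$ for each compact $C\subset G$ and all large $n$.
If $d(\lambda)\ge2$ and $\pi_\lambda$ embeds in $L^2(U\backslash G,\chi)$, then $\pi_\lambda$ has a $(\chi,U)$--generic realization for $\Gamma_n$ for all large $n$.
\end{Lem}

\begin{proof}
The manifold $U\backslash G/K$ is complete, so it has cut--off functions $\kappa$ which tend to $1$ and whose gradients tend to zero uniformly. By (\ref{gap-3}), some $f=\kappa W$ satisfies
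$q_\lambda(f)<c_0\|f\|^2$. Its support lies in $\Gamma_UC$ for a compact set $C$. For large $n$, we have $\Gamma_n\cap CC^{-1}\subset\Gamma_U$. Then $P_{\Gamma_n}$ changes neither
$\|f\|$ nor $q_\lambda(f)$, and Lemma \ref{paf-1} applies.
\end{proof}

The following converse uses the computation from the introduction of \cite{muic}.

\begin{Lem}\label{paf-3}
If $\pi$ is integrable and has a $(\chi,U)$--generic realization for $\Gamma$, then $\pi$ embeds in $L^2(U\backslash G,\chi)$.
\end{Lem}

\begin{proof}
Let $\phi_w$ be the cusp form attached to a $K$--finite vector $w$, and $W_w=\mathcal F_{(\chi,U)}(\phi_w)$. Both are bounded. By analyticity, we can choose $w$ with $W_w(1)\ne0$.
The function $\varphi(x)=\langle\pi(x)w,w\rangle$ is integrable, and Schur orthogonality gives $\pi(\overline\varphi)w=bw$ with $b>0$. Therefore,
$$
0\ne bW_w(1)=\int_G\overline{\varphi(x)}W_w(x)\,dx=\int_{U\backslash G}\overline{\mathcal F^{loc}_{(\chi,U)}(\varphi)(x)}\,W_w(x)\,dx .
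$$
Now we apply Lemma \ref{orb-6}.
\end{proof}

\section{On the Norms of Certain Poincar\'e Series}\label{cps}

We start with the Whittaker case, in the adelic setting and with the notation of Section \ref{whit}. We put $\chi=\eta_\infty$, and give
$\cN(\bbQ)\backslash\cN(\bbA)$ volume one. For $F\in C_c^\infty(\cN(\bbA)\backslash\cG(\bbA),\eta)$, let
$$
P_\bbA(F)(x)=\sum_{\gamma\in\cN(\bbQ)\backslash\cG(\bbQ)}F(\gamma x).
$$
The point of the next lemma is that a single large simple root is enough.

\begin{Lem}\label{cps-1}
Let $\cG$ be quasi--split and almost $\bbQ$--simple. Let $C\subset G$ and $C_0\subset\cG(\bbA_f)$ be compact, and let $b>0$. There is $T>0$ with the following property.
Let $a\in A$ satisfy $\min_{\alpha\in\Sigma}a^\alpha\ge b$ and $\max_{\alpha\in\Sigma}a^\alpha\ge T$. If $F$ and $F'$ are $\cZ(\bbQ)$--invariant and supported in
$\cN(\bbA)(aC\times C_0)$, then
$$
\langle P_\bbA(F),P_\bbA(F')\rangle=\#\cZ(\bbQ)\cdot\langle F,F'\rangle .
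$$
\end{Lem}

\begin{proof}
By the Bruhat decomposition, the left--hand side is
$$
\sum_\gamma\int_{\cN_\gamma(\bbQ)\backslash\cG(\bbA)}F(\gamma x)\overline{F'(x)}\,dx,\qquad\cN_\gamma=\cN\cap\gamma^{-1}\cN\gamma,
$$
where $\gamma$ ranges over the rational points of the normalizer of $\mathcal T$. Consider a non--zero term, and let $w$ be the image of $\gamma$ in the absolute Weyl group.
Integration over $\cN_\gamma(\bbQ)\backslash\cN_\gamma(\bbA)$ shows that $\chi(\gamma n\gamma^{-1})=\chi(n)$ on $\cN_\gamma(\bbR)$. If $w=1$, this forces $\gamma\in\cZ(\bbQ)$, and these
terms give the right--hand side. Suppose that $w\ne1$.

We recall the standard description of such $w$. Let $J=\{\alpha\in\Sigma;\ w^{-1}\alpha>0\}$. Since $\chi$ is generic, $w^{-1}J\subset\Sigma$. Let $w_J$ be the longest element of the Weyl group of $J$.
Then $w^{-1}w_J$ makes the roots in $J$ negative. For $\alpha\in\Sigma\setminus J$, the root $w^{-1}w_J\alpha$ is congruent modulo the span of $w^{-1}J$ to the negative root $w^{-1}\alpha$, which is not in that
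span. So it is negative too, and $w^{-1}w_J$ is the longest element. Consequently, $w^{-1}$ makes negative every positive root outside the span of $J$.

The set $J$ is a proper Galois--stable subset of $\Sigma$, and the Galois group permutes the components of $\Sigma$ transitively. So $w^{-1}$ makes negative the highest root of every component.
Let $\rho_B$ be the half--sum of the roots in $\cN$. It follows that every simple root occurs in
$\rho_B-w\rho_B=\sum_{\alpha>0,\,w^{-1}\alpha<0}\alpha$. Hence,
\begin{equation}\label{cps-2}
a^{\rho_B-w\rho_B}\gg T,
\end{equation}
with a constant depending on $b$.

Let $e$ be a rational vector spanning $\wedge^{r}\mathfrak n\subset\wedge^{r}\fg$, where $r=\dim\mathfrak n$. Let $\mathrm{pr}$ be the projection of $\wedge^r\fg$ onto the weight space of $2w\rho_B$,
which is defined over $\bbQ$. Since the term is not zero, there are $n,n'\in\cN(\bbA)$ with
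$$
n'\gamma n\in aCC^{-1}a^{-1}\times C_0C_0^{-1}.
$$
We have $\mathrm{pr}(n'\gamma ne)=\gamma e$. At the finite places, this shows that the non--zero rational vector $\gamma e$ lies in a lattice depending only on $C_0$. So $|\gamma e|\gg1$.
At the infinite place, it shows that $|\gamma e|\ll a^{2w\rho_B-2\rho_B}$. For large $T$, this contradicts (\ref{cps-2}).
\end{proof}

Now we return to the general situation of Section \ref{orb}.

\begin{Lem}\label{cps-3}
Let $C\subset G$ be compact. There is a finite union of cosets $\Gamma_U\gamma$, with $\gamma\in\Gamma\cap P$, which contains $\Gamma\cap Ua_tCa_t^{-1}U$ for all large $t$.
\end{Lem}

\begin{proof}
Let $\gamma$ lie in this intersection. Decompose $\Ad(\gamma)$ into homogeneous parts for the grading of $\fg$. Let $T_k$ be the non--zero part of least degree $k$.
It lies in a lattice depending only on $\Gamma$. It does not change when $\gamma$ is multiplied on either side by elements of $U$. Hence $|T_k|=O(t^k)$. For large $t$,
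this forces $k\ge0$, that is, $\gamma\in P$. Write $\gamma=ul$ with $l\in G_0$. Then $T_0=\Ad(l)$ is bounded and lies in the lattice, so there are finitely many possibilities for $l$.
Each of them determines $\Gamma_U\gamma$.
\end{proof}

\begin{Lem}\label{cps-4}
Let $d(\mu)>0$ and $d\chi\in\res(\cO_\mu)$. Assume that $\Gamma$ is neat or that $\mu$ is regular. Then there is $\xi\in\cO_\mu$ with $\res(\xi)=d\chi$ such that the following holds:
if $\gamma\in\Gamma\cap P$ and some $s\in U\gamma$ fixes $\xi$, then $\gamma\in ZU$.
\end{Lem}

\begin{proof}
If $\Gamma$ is neat, any $\xi$ with $\res(\xi)=d\chi$ will do. Indeed, in a faithful rational representation, $\gamma$ and $s$ have the same eigenvalues. They form a Galois--stable set of algebraic
integers. They have absolute value one, since the stabilizer of $\xi$ is compact. So they are roots of unity, and by neatness they equal $1$. Hence $s=1$ and $\gamma\in U$.

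Let $\mu$ be regular. By Lemma \ref{orb-1}, $\mathcal Y=\cO_\mu\cap\res^{-1}(d\chi)$ is a manifold. The group $U$ acts on it freely and properly. The stabilizer of $\chi$ in $\Gamma\cap P$ is countable, it acts on
$U\backslash\mathcal Y$, and it contains every $\gamma$ as in the statement. By Baire's theorem, it suffices to prove that if $\gamma=ul$, $l\in G_0$, fixes an open neighborhood of a point $U\xi$ pointwise, then $l\in Z$.

Let $s\in U\gamma$ fix $\xi$. The stabilizer of $\xi$ is a compact torus. So $s$ is semisimple, and it acts trivially on the Lie algebra $\fg_\xi$ of that torus. It also acts trivially on the
tangent space $V$ of $U\backslash\mathcal Y$ at $U\xi$. We have isomorphisms of $s$--modules
$$
\fg_\xi\oplus V\oplus\fu\oplus\fu^*\simeq\fg\simeq(Lie(P)/\fu)\oplus\fu\oplus\fu^* .
$$
Therefore, $s$ acts trivially on $Lie(P)/\fu$, and $l$ centralizes $\fg_0$.

The complexification of $\fg_1$ is a sum of irreducible $\fg_0$--modules $V_\alpha$, one for each simple root $\alpha$ occurring in $\fu_\bbC$. The element $l$ acts on each of them by a scalar.
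If $d\chi$ vanished on $V_\alpha$, it would vanish on $\overline{V}_\alpha$ too, and hence on the nilradical of a proper real parabolic subalgebra. The semisimple element of $\fg$ dual to $-i\xi$ would then lie in that subalgebra,
and it would have a noncompact centralizer. So $d\chi$ is non--zero on each $V_\alpha$. Since $l$ fixes $\chi$, it acts trivially on $\fg_1$. Hence it acts trivially on $\fg$, and $l\in Z$.
\end{proof}

\begin{Prop}\label{cps-5}
Consider a sequence of parameters $\lambda$ with direction $\mu$, such that each $\pi_\lambda$ is compatible with $(\Gamma,\chi)$. Let $\mu$ and $\xi$ be as in Lemma \ref{cps-4}, and $f$ as in Lemma \ref{orb-4}. Then
$$
\|P_\Gamma(f)\|^2\to[\Gamma\cap ZU:\Gamma_U],\qquad q_\lambda(P_\Gamma(f))\to0 .
$$
\end{Prop}

\begin{proof}
By unfolding and Lemma \ref{cps-3}, for large $t$ we have
$$
\|P_\Gamma(f)\|^2=\sum_\gamma\int_{\Gamma_U\backslash G}f(\gamma x)\overline{f(x)}\,dx,
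$$
where $\gamma=ul$ ranges over a fixed finite subset of $\Gamma_U\backslash(\Gamma\cap P)$. The term of $\gamma$ vanishes unless $l$ fixes $\chi$. If $l\in Z$, it equals $\chi(u)\omega_\pi(l)=1$.
The remaining terms tend to zero, by Lemmas \ref{cps-4} and \ref{orb-4} (ii). The same formula, with $\sD f$ in place of $f$, computes $q_\lambda(P_\Gamma(f))$. By the Cauchy--Schwarz inequality,
each of its terms has absolute value at most $q_\lambda(f)$, which tends to zero.
\end{proof}

\section{Applications}\label{app}

\begin{proof}[Proof of Theorem \ref{thm-A}]
For $p\in S$, fix a non--zero Whittaker function $W_p$ of $\sigma_p$. It has compact support modulo $\cN(\bbQ_p)$ \cite{cs}. Let $\omega=\omega_\pi\prod_{p\in S}\omega_{\sigma_p}$. By (\ref{comp}), there is a
function $f^S$ on $\cG(\bbA_f^S)$, supported in $\cZ(\bbQ)\cN(\bbA_f^S)L$, with
$$
f^S(zny)=\omega(z)^{-1}\eta(n),\qquad z\in\cZ(\bbQ),\ n\in\cN(\bbA_f^S),\ y\in L .
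$$
Fix $0<\epsilon<c_0/4$, let $f$ be given by Proposition \ref{whit-3}, and put
\begin{equation}\label{app-1}
F=f\otimes\bigotimes_{p\in S}W_p\otimes f^S .
\end{equation}
The functions $F$ and $\Delta F$ are $\cZ(\bbQ)$--invariant. They are supported in $\cN(\bbA)(a_\lambda CK\times C_0)$, where $C$ and $C_0$ depend neither on $\lambda$ nor on $L\subset L_0$. By Proposition \ref{whit-3} (ii) and (iii),
Lemma \ref{cps-1} applies when $\pi$ is outside a finite set $\mathcal E$. For such $\pi$,
\begin{equation}\label{app-2}
P_\bbA(F)\ne0,\qquad q_\lambda(P_\bbA(F))\le\epsilon\|P_\bbA(F)\|^2 .
\end{equation}
Since $d(\lambda)\ge2$, Corollary \ref{gap-6} shows that $\phi=P_\bbA(F)^\pi\ne0$. This is the only step where $d(\lambda)\ge 2$ is used.

By \cite{W0}, $\phi$ is a cusp form. It is $L$--invariant. For $p\in S$ it is $\sigma_p$--isotypic, because the map $W_p\mapsto\phi$ is equivariant. Let $\Pi$ be an irreducible summand of the
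representation generated by $\phi$, and let $\phi'\ne0$ be the orthogonal projection of $\phi$ to $\Pi$. Then $\phi'$ is $L$--invariant, and $\Pi$ has the required local components. Finally,
$\langle P_\bbA(F),\phi'\rangle=\|\phi'\|^2\ne0$. By unfolding, the $\eta$--Whittaker coefficient of $\phi'$ does not vanish on the support of $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-A}]
As in \cite{muic}, congruence subgroups are the intersections of $\cG(\bbQ)$ with open compact subgroups of $\cG(\bbA_f)$. So we can write $\Gamma=\cG(\bbQ)\cap L_0$ and $\Gamma'=\cG(\bbQ)\cap L$, with $L\subset L_0$.
Since $\cN(\bbQ)$ is dense in $\cN(\bbA_f)$, the character $\chi$ is the Archimedean component of a character $\eta$ trivial on $\cN(\bbQ)$ and on $L_0\cap\cN(\bbA_f)$. For the same reason,
compatibility with $(\Gamma',\chi)$ is equivalent to (\ref{comp}) with $S=\emptyset$. In the preceding proof, the Whittaker coefficient of $\phi'$ does not vanish on
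$G\times\cZ(\bbQ)\cN(\bbA_f)L$. Hence it does not vanish on $G$, where it equals $\mathcal F_{(\chi,N)}(\phi'|_G)$. This proves (i).

For (ii), we apply (i) to $\Gamma=\Gamma_1(l)$, and Lemma \ref{paf-2} to each of the finitely many remaining representations. Since $ZN$ is compact modulo $\Gamma_N$, we have
$\Gamma_1(ln)\cap ZN=\Gamma_N$ for large $n$. For such $n$, every $\pi$ is compatible. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
All but finitely many of the parameters under consideration give integrable representations and satisfy $d(\lambda)\ge C_G$. For them, (a) implies (b) by Lemma \ref{paf-3} and Proposition \ref{orb-5}.

Suppose that infinitely many $\lambda$ satisfy (b) but not (a). Among them we can find a sequence with a direction $\mu$. If $\Gamma$ is not neat, then $\mu$ is regular. By Lemma \ref{orb-1},
$d\chi\in\res(\cO_\mu)$. Proposition \ref{cps-5} and Lemma \ref{paf-1} now show that (a) holds far enough along the sequence. This is a contradiction.
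\end{proof}

\section{Appendix: Some Remarks on Parameters Next to a Wall}\label{appendix}

When $d(\lambda)=1$, the representation $\pi_\lambda$ is not isolated in the unitary dual \cite{vogan-iso}, and some arithmetic input is needed. In fact,
Lemma \ref{paf-2} is false for weight two on $SL_2(\bbR)$. To see this, let $\Gamma$ be the free group generated by
$x=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
Take the ball of radius $n$ around the base point in the Schreier graph of $\langle x\rangle\backslash\Gamma$, and close each maximal $x$--path and each maximal $y$--path into a cycle.
This defines an action of $\Gamma$ on the ball. The stabilizers $\Gamma_n$ of the base point satisfy the hypothesis on $\Gamma_n$ in the lemma. But the dessin d'enfant of $\Gamma_n$ is a tree. So $\Gamma_n$ has genus zero,
and it has no cusp forms of weight two.

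For congruence subgroups, the following weak form of the Ramanujan conjecture at infinity suffices.

\medskip
\begin{itemize}
\item[(R)] There is $s>1$ such that the Archimedean component of each globally $\eta$--generic cuspidal representation either is tempered, or has the form $\Ind_Q^G(\tau\otimes e^\nu)$, where
$\tau$ is tempered, $\nu\ne0$ is real, and $\Ind_Q^G(\tau\otimes e^{s\nu})$ is unitarizable.
\end{itemize}
\medskip

The use of such bounds for globalization follows \cite{sv} and \cite{ilm}. We deal with the non--cuspidal spectrum by means of Hecke operators, an idea borrowed from \cite{lv}.

\begin{Prop}\label{wall}
Let $\cG$ be split and almost simple, and assume (R). Fix $\eta$, $S$, the $\sigma_p$, and $L$. Then the conclusion of Theorem \ref{thm-A} holds for all but finitely many
$(\eta_\infty,N)$--generic discrete series satisfying (\ref{comp}).
\end{Prop}

\begin{proof}
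Suppose that the conclusion fails along a sequence $|\lambda|\to\infty$. Define $F$ by (\ref{app-1}), with an $\epsilon$ to be chosen below. For large $\lambda$, (\ref{app-2}) holds. By the last paragraph of the proof of
Theorem \ref{thm-A}, $P_\bbA(F)^\pi=0$. We shall bound $\Delta$ from below on most of the spectrum of $P_\bbA(F)$.

A cuspidal representation which is not orthogonal to $P_\bbA(F)$ is globally $\eta$--generic. Its Archimedean component $\sigma$ contains $E_\Lambda$, and it is not $\pi_\lambda$. If $\sigma$ is tempered, then $\Delta_\sigma\ge c_0$.
Otherwise, write $\sigma$ as in (R). The operator $\Delta$ acts on $\Ind_Q^G(\tau\otimes e^{r\nu})$ by $\Delta_0-r^2|\nu|^2$. Lemma \ref{gap-5} at $r=0$ gives $\Delta_0\ge c_0$, and (\ref{gap-2}) at $r=s$ gives
$s^2|\nu|^2\le\Delta_0$. In both cases,
$$
\Delta_\sigma\ge c_1=(1-s^{-2})c_0 .
$$

Fix a prime $p\notin S$ such that $L=\cG(\bbZ_p)\times L^p$ and $\eta_p$ is unramified. Then $F$ has a factor $f_p$ at $p$, which is right $\cG(\bbZ_p)$--invariant and supported in $\cN(\bbQ_p)\cG(\bbZ_p)$. Let $m_\lambda$ be the spectral probability measure of
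$P_\bbA(F)$ for the spherical Hecke algebra at $p$. It lives on a fixed compact set of Satake parameters. For each Hecke operator $h$, Lemma \ref{cps-1} applies to $hF$ and $F$ when $\lambda$ is large. It gives
$$
\int\hat h\,dm_\lambda=\langle hf_p,f_p\rangle/\|f_p\|^2=\int\hat h\,dm_{ST}.
$$
The second equality is the Casselman--Shalika formula \cite{cs}, and $m_{ST}$ is the Sato--Tate measure. So $m_\lambda\to m_{ST}$ weakly.

Choose a finite Weyl--invariant set $\mathcal M$ of non--trivial cocharacters of $\mathcal T$ which contains a central cocharacter of each proper standard Levi subgroup. We view them as characters of the dual torus.
By Langlands' theory \cite{mw}, a representation in the non--cuspidal spectrum is a subquotient of some $\Ind_{\mathcal Q(\bbA)}^{\cG(\bbA)}(\tau\otimes e^\nu)$. Here $\mathcal Q$ is a proper standard parabolic subgroup, $\nu$ is complex, and
$\tau$ is cuspidal and trivial on the connected split center at infinity. Let $\varpi\in\mathcal M$ be central in the Levi subgroup. The functions $F$ are invariant under a fixed open compact subgroup. So, for the
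representations that contribute to $P_\bbA(F)$, the character $\omega_\tau\circ\varpi$ is a Dirichlet character of bounded conductor. Its order divides a fixed integer $k$. Thus, the Satake parameter at $p$ has a representative $x$ with
$\varpi(x)^k=p^{-k\langle\nu,\varpi\rangle}$.

The Archimedean component $\sigma$ of such a representation is unitarily induced from some $\sigma'\otimes e^{i\nu'}$, where $\sigma'$ is unitary with real infinitesimal character and $\nu'$ is real
(\cite{knapp}, Theorem 16.10). Comparing infinitesimal characters, we get $|\operatorname{Im}\nu|\le|\nu'|$. Applying (\ref{gap-2}) to the representation induced from $\sigma'\otimes1$, we get
$\Delta_\sigma\ge|\nu'|^2$. Hence $\Delta_\sigma\ge|\operatorname{Im}\nu|^2$.

Let $\mathcal B_\delta$ be the closed set of Satake parameters $x$ such that $|\arg\varpi(x)^k|\le\delta$ for some $\varpi\in\mathcal M$. Since $m_{ST}(\mathcal B_0)=0$, we can fix $\delta>0$ with $m_{ST}(\mathcal B_\delta)<1/2$.
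By the last two paragraphs, $\Delta\ge c_2>0$ on the non--cuspidal spectrum of $P_\bbA(F)$ outside $\mathcal B_\delta$, where $c_2$ depends neither on $\lambda$ nor on $\epsilon$. For large $\lambda$, we have $m_\lambda(\mathcal B_\delta)<1/2$. Therefore,
$$
q_\lambda(P_\bbA(F))\ge\tfrac12\min(c_1,c_2)\,\|P_\bbA(F)\|^2 .
$$
For small $\epsilon$, this contradicts (\ref{app-2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
We check (R) for $Sp_{2n}$. Let $\Pi$ be globally generic and cuspidal. Being generic, $\Pi_\infty$ is equal to its standard module $\Ind_Q^G(\tau\otimes e^\nu)$, with $\tau$ tempered and $\nu$ real
(\cite{vogan}, Theorem 6.2). By \cite{ckpss}, $\Pi$ lifts to an isobaric sum of unitary cuspidal representations of total degree $2n+1$, compatibly with the Langlands parameters at infinity. By (\cite{ms}, Theorem 1.2),
the standard coordinates of $\nu$ therefore have absolute value at most
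$$
\vartheta=\frac12-\frac1{(2n+1)^2+1}.
$$
Choose $s>1$ with $s\vartheta<1/2$. By the description of the generic unitary dual (\cite{lmt}, Theorem 1.1), unitarizability is preserved when $\nu$ is multiplied by a positive number, provided that all its
coordinates remain smaller than $1/2$ in absolute value. So $\Ind_Q^G(\tau\otimes e^{s\nu})$ is unitarizable, and Proposition \ref{wall} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} {\sc J.~Adams, T.~Kaletha,} {\em Discrete series $L$--packets for real reductive groups,} arXiv:2409.13375.

\bibitem{bls} {\sc M.~Burger, J.-S.~Li, P.~Sarnak,} {\em Ramanujan duals and automorphic spectrum,} Bull. Amer. Math. Soc. {\bf 26} (1992), 253--257.

\bibitem{cs} {\sc W.~Casselman, J.~Shalika,} {\em The unramified principal series of $p$--adic groups II. The Whittaker function,} Compositio Math. {\bf 41} (1980), 207--231.

\bibitem{ckpss} {\sc J.~Cogdell, H.~Kim, I.~Piatetski-Shapiro, F.~Shahidi,} {\em Functoriality for the classical groups,} Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 99} (2004), 163--233.

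\bibitem{cfks} {\sc H.~Cycon, R.~Froese, W.~Kirsch, B.~Simon,} {\em Schr\"odinger operators with application to quantum mechanics and global geometry,} Springer, Berlin, 1987.

\bibitem{gi} {\sc W.~T.~Gan, A.~Ichino,} {\em The Shimura--Waldspurger correspondence for $Mp_{2n}$,} Ann. of Math. {\bf 188} (2018), 965--1016.

\bibitem{hp} {\sc J.-S.~Huang, P.~Pand\v zi\'c,} {\em Dirac cohomology, unitary representations and a proof of a conjecture of Vogan,} J. Amer. Math. Soc. {\bf 15} (2002), 185--202.

\bibitem{ilm} {\sc A.~Ichino, E.~Lapid, Z.~Mao,} {\em On the formal degrees of square--integrable representations of odd special orthogonal and metaplectic groups,} Duke Math. J. {\bf 166} (2017), 1301--1348.

\bibitem{kls} {\sc C.~Khare, M.~Larsen, G.~Savin,} {\em Functoriality and the inverse Galois problem,} Compositio Math. {\bf 144} (2008), 541--564.

\bibitem{knapp} {\sc A.~W.~Knapp,} {\em Representation theory of semisimple groups,} Princeton University Press, 1986.

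\bibitem{kst} {\sc E.~Kowalski, A.~Saha, J.~Tsimerman,} {\em A note on Fourier coefficients of Poincar\'e series,} Mathematika {\bf 57} (2011), 31--40.

\bibitem{kumari} {\sc M.~Kumari,} {\em Non--vanishing of Hilbert Poincar\'e series,} arXiv:1806.08902.

\bibitem{lmt} {\sc E.~Lapid, G.~Mui\'c, M.~Tadi\'c,} {\em On the generic unitary dual of quasisplit classical groups,} Int. Math. Res. Not. (2004), no. 26, 1335--1354.

\bibitem{lv} {\sc E.~Lindenstrauss, A.~Venkatesh,} {\em Existence and Weyl's law for spherical cusp forms,} Geom. Funct. Anal. {\bf 17} (2007), 220--251.

\bibitem{milicic} {\sc D.~Mili\v ci\'c,} {\em Asymptotic behavior of matrix coefficients of the discrete series,} Duke Math. J. {\bf 44} (1977), 59--88.

\bibitem{mw} {\sc C.~M\oe glin, J.-L.~Waldspurger,} {\em Spectral decomposition and Eisenstein series,} Cambridge University Press, 1995.

\bibitem{moymuic} {\sc A.~Moy, G.~Mui\'c,} {\em On existence of generic cusp forms on semisimple algebraic groups,} arXiv:1505.06757.

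\bibitem{muic} {\sc G.~Mui\'c,} {\em Fourier coefficients of automorphic forms and integrable discrete series,} arXiv:1505.02263.

\bibitem{ms} {\sc W.~M\"uller, B.~Speh,} {\em Absolute convergence of the spectral side of the Arthur trace formula for $GL_n$,} Geom. Funct. Anal. {\bf 14} (2004), 58--93.

\bibitem{nv} {\sc P.~Nelson, A.~Venkatesh,} {\em The orbit method and analysis of automorphic forms,} Acta Math. {\bf 226} (2021), 1--209.

\bibitem{prv} {\sc K.~R.~Parthasarathy, R.~Ranga Rao, V.~S.~Varadarajan,} {\em Representations of complex semi--simple Lie groups and Lie algebras,} Ann. of Math. {\bf 85} (1967), 383--429.

\bibitem{par} {\sc R.~Parthasarathy,} {\em Dirac operator and the discrete series,} Ann. of Math. {\bf 96} (1972), 1--30.

\bibitem{sv} {\sc Y.~Sakellaridis, A.~Venkatesh,} {\em Periods and harmonic analysis on spherical varieties,} Ast\'erisque {\bf 396} (2017).

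\bibitem{sh} {\sc F.~Shahidi,} {\em A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$--adic groups,} Ann. of Math. {\bf 132} (1990), 273--330.

\bibitem{tak} {\sc Y.~Takanashi,} {\em Endoscopic description of the local Langlands correspondence for $G_2$,} arXiv:2609.19439.

\bibitem{vogan} {\sc D.~Vogan,} {\em Gelfand--Kirillov dimension for Harish--Chandra modules,} Invent. Math. {\bf 48} (1978), 75--98.

\bibitem{vogan-iso} {\sc D.~Vogan,} {\em Isolated unitary representations,} in Automorphic forms and applications, IAS/Park City Math. Ser. {\bf 12}, Amer. Math. Soc. (2007), 379--398.

\bibitem{vz} {\sc D.~Vogan, G.~Zuckerman,} {\em Unitary representations with non--zero cohomology,} Compositio Math. {\bf 53} (1984), 51--90.

\bibitem{W0} {\sc N.~R.~Wallach,} {\em On the constant term of a square integrable automorphic form,} in Operator algebras and group representations II (Neptun, 1980), Pitman, Boston (1984), 227--237.

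\bibitem{W1} {\sc N.~R.~Wallach,} {\em Real reductive groups I,} Academic Press, Boston, 1988.

\bibitem{W2} {\sc N.~R.~Wallach,} {\em Real reductive groups II,} Academic Press, Boston, 1992.

\bibitem{zunar} {\sc S.~\v Zunar,} {\em On the non--vanishing of Poincar\'e series on irreducible bounded symmetric domains,} arXiv:2501.06876.

\end{thebibliography}
\end{document}
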